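\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}

\newcommand\CC{{\mathbb C}}
\newcommand\TT{{\mathbb T}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\ee{\varepsilon}
\newcommand\FF{{\mathcal F}}
\newcommand\PP{{\mathcal P}}
\newcommand\EE{{\mathcal E}}

\begin{document}

\title{Traces of high powers over free easy quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60B15 (20G42, 46L54)}
\keywords{quantum group, traces of powers, noncrossing partition}

\begin{abstract}
Banica, Curran and Speicher computed the joint moments of the variables $\Tr(u^k)$ over an easy quantum group up to an error $O(1/n)$, for fixed exponents. We prove that for all seven families of free orthogonal easy quantum groups the error is $O(1/n)$ uniformly in the exponents. This rate is optimal, and comes from a complete expansion of the joint eigenvalue measures in total variation. We also compute the limit $k\to\infty$ with $n$ fixed, and obtain a free analogue of a theorem of Rains.
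\end{abstract}

\maketitle

\section*{Introduction}

Let $S_n\subset G\subset O_n^+$ be an easy quantum group in the sense of \cite{bsp}, with fundamental representation $u$ and sets of partitions $D_k$. Extending results of Diaconis and Shahshahani \cite{dsh}, Banica, Curran and Speicher proved in \cite[Theorems 2.3 and 2.5]{bcs} that
\begin{equation}\label{eq:bcs}
\int_G\Tr(u^{k_1})^{e_1}\cdots\Tr(u^{k_s})^{e_s}\,du=\#\{p\in D_k\mid p=\gamma(p)\}+O(1/n).
\end{equation}
Here $k=\sum k_i$ and $e_i\in\{1,*\}$. The permutation $\gamma$ rotates consecutive intervals of lengths $k_1,\dots,k_s$, forwards or backwards according to the $e_i$. Their computations of asymptotic laws rest on this formula.

The constant in \eqref{eq:bcs} depends on the exponents. For a classical easy group this is unavoidable: the integral of $\Tr(u^k)^2$ is at most $n^2$, while the number of partitions is at least $k$. In the free case we know of no estimate for growing exponents, and the later account in \cite{ba3} keeps them fixed as well.

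We will show that in the free case no restriction on the exponents is needed. By Weber's classification \cite{web}, the following list contains all the free orthogonal easy quantum groups.

\begin{main}
Let $G$ be one of $O_n^+,S_n^+,H_n^+,B_n^+,S_n'^+,B_n'^+,B_n^{\#+}$. For each $s$ there is a constant $C_s$ such that
$$\left|\int_G\Tr(u^{k_1})^{e_1}\cdots\Tr(u^{k_s})^{e_s}\,du-\#\{p\in D_k\mid p=\gamma(p)\}\right|\leq\frac{C_s}{n}$$
for all $n$, all $k_1,\dots,k_s\geq1$ and all $e_1,\dots,e_s$. For $O_n^+,S_n^+,H_n^+,B_n^+$ the order $1/n$ is optimal, already at $s=2$.
\end{main}

The proof gives more, and addresses two questions raised in \cite[Section 9]{bcs}, about eigenvalues and about fixed $n$.
\begin{enumerate}
\item The moments of the centered variables $\Tr f(u)$, with $f$ any bounded Borel function, are given by measures on $\TT^s$. These have an expansion to all orders in $1/n$, in total variation (Theorem \ref{thm:expansion}).
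\item For $O_n^+,S_n^+,H_n^+$ with $n$ fixed, the eigenvalues have real analytic correlation functions, indexed by noncrossing partitions (Theorem \ref{thm:structure}).
\item For the same quantum groups, the limit $k\to\infty$ is described by a free product (Theorem \ref{thm:limit}).
\item The centered variables $\Tr f(u)$ have operator norm at most $C\|f\|_\infty$, with $C$ an absolute constant (Theorem \ref{thm:norm}).
\end{enumerate}

Rains proved in \cite{rai} that for $u\in U_n$ and $k\geq n$, the eigenvalues of $u^k$ are independent and uniform. For $O_n^+$ with $n\geq3$ we find instead $n^2$ free eigenvalues, each of weight $1/n$. With $z_i$ denoting Haar unitaries, the comparison is as follows:
\begin{center}
\begin{tabular}[t]{|l|l|l|}
\hline $\Tr(u^k)$&$U_n$&$O_n^+$\\
\hline
\hline variance&$\min(k,n)$&$1+O(1/n)$\\
\hline norm&$n$&$O(1)$\\
\hline law as $k\to\infty$&$z_1+\dots+z_n$, independent&$(z_1+\dots+z_{n^2})/n$, free\\
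\hline
\end{tabular}
\end{center}
\medskip

Our limit for $O_n^+$ is the Brown algebra with its free Haar trace \cite{cul}. The traces of powers in that algebra were studied by Baraquin \cite{bar}.

The method is to split $u$ into creation and annihilation parts, as in Vergnioux's work on quantum Cayley trees \cite{ver}. For $O_n^+$ the relations between these operators appear in Habbestad and Neshveyev \cite{hne}. We also use an inequality of Vaes and Vergnioux \cite{vve}. The recursion in Lemma \ref{lem:mixing}, where a word is either shortened or rotated, adapts an idea of Freslon and Vergnioux \cite{fve}. The passage to freeness is in the spirit of Popa's asymptotic orthogonality property \cite{pop}, see also \cite{hio,vwa}.

The paper is organized as follows. Section 0 fixes the notation. In Section 1 we compute the law of $u$ and state the main technical result, which is proved in Sections 2 and 3. Section 4 establishes the freeness of high powers. Section 5 deals with moments, and contains the proof of the Main Theorem. Section 6 deals with norms, and Section 7 lists some open questions.

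\section*{0. Notation}

\subsection*{Quantum groups}
We call \emph{basic} the quantum groups $O_n^+,H_n^+$ with $n\geq3$, and $S_n^+$ with $n\geq5$. Unless otherwise stated, $G$ is basic.

We work in $L^\infty(G)$, whose Haar trace is denoted by $h$ or $\int_G$. For a matrix of operators we set $\Tr(x)=\sum x_{ii}$. The algebra $M=M_n(L^\infty(G))$ has the trace $\tau=\frac1nh\circ\Tr$, and acts on $\CC^n\otimes L^2(G)$. With $\Omega:\xi\mapsto\xi\otimes1$, the number $\tau(y)$ is the normalized trace of $\Omega^*y\Omega$.

The element $u\in M$ is unitary, so $\Tr(u^k)^*=\Tr(u^{-k})$. We will use exponents in $\ZZ$ instead of the symbols $e_i$. The uniform probability measure on $\TT$ is denoted by $dz$.

\subsection*{Estimates}
The letter $C$ denotes a positive constant, which may change from line to line. It may depend on the number $s$ of factors, but never on $n$, on the exponents, or on the parameters $c,d\geq1$ and $t\geq0$ used below. We write
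$$x\approx y\qquad\text{for}\qquad\|x-y\|\leq n^{Cd-c/C},$$
with $d=1$ when no $d$ is present. Since $n\geq3$, this relation is preserved under multiplication by operators of norm at most $n^{Cd}c^C$.

An element of $M$ has \emph{size} $d$ if it is a linear combination of monomials $e_{ij}\otimes u_{i_1j_1}\cdots u_{i_mj_m}$ with $m\leq d$, whose coefficients have absolute sum at most $n^d$. It has \emph{order} $d$ if for every $t\geq0$ it is within $n^{-t}$, in norm, of an element of size $C(d+t)$. As with the $O$ symbol, the constants in our conclusions may depend on this last constant. Adjoints preserve order $d$, and so do sums and products of boundedly many terms.

\section{The spectral measure}

In this section we compute the law of $u$, and isolate its continuous part. Let $E_\pm$ be the spectral projections of $u$ at $\pm1$, and set
$$E=E_++E_-,\qquad F=1-E,\qquad v^k=u^kF\quad(k\in\ZZ).$$

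\begin{proposition}\label{prop:law}
We have $\tau(f(u)F)=\int f\rho\,dz$, where $n\rho(z)$ equals
$$n+z^2+z^{-2},\qquad n-2-z-z^{-1},\qquad n-1$$
for $O_n^+,S_n^+,H_n^+$ respectively. In particular $\rho\geq1/5$. The projections $E_\pm$ have order $1$, and $\|\Tr E_\pm\|\leq9$.
\end{proposition}

\begin{proof}
For $k\geq1$, the integral of $\Tr(u^k)$ is the trace of the cyclic rotation on $Fix(u^{\otimes k})$. For $O_n^+$ and $S_n^+$ this space has the basis $D_k$, which the rotation permutes. The only invariant noncrossing partitions are the smallest and the largest one. So the law of $u$ is $\rho\,dz$ for $O_n^+$, where $E=0$, and it is $\frac2n\delta_1+\rho\,dz$ for $S_n^+$.

Let $D={\rm diag}(u_{ii})$, and let $J$ be the matrix with all entries $1/n$. For $S_n^+$ these are projections fixed by $u$. The character $\chi=\Tr(u)$ is free Poisson, so $0\leq\chi\leq4$, and $J(1-D)J=(1-\chi/n)J$. Hence
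$$D+(1-D)J(1-\chi/n)^{-1}(1-D)$$
is a projection of trace $2/n$ fixed by $u$, and must be $E$. This gives $\|\Tr E\|\leq4+5$. Since $4/n\leq n^{-1/8}$, truncating the geometric series shows that $E$ has order $1$.

For $H_n^+$ we have $uD=D^2$ and $uD^2=D$. The entries of $(u-D)^k$ are sums of monomials whose neighboring row indices are distinct. These have integral zero, because a noncrossing partition with even blocks always joins two neighbors. It follows that $E_\pm=(D^2\pm D)/2$, that $v=u-D$, and that $n\rho=n-1$. Finally $\Tr E_\pm\leq\sum u_{ii}^2\leq4$.
\end{proof}

The next theorem is the technical core of the paper. It says that a high power of $v$ either begins with a long string of creations or ends with a long string of annihilations. Between two such strings, any polynomial looks like a function of $u$.

\begin{theorem}\label{thm:creation}
There is an orthogonal grading of $L^2(G)$ by the nonnegative integers, with $1$ of degree $0$, such that each $u_{ij}$ changes the degree by at most $1$. There are contractions $S_+,S_-$ on $\CC^n\otimes L^2(G)$, raising the degree by $1$, with the following properties.
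\begin{enumerate}
\item We have $u^{\pm r}S_\pm^c\approx S_\pm^{c+r}$ uniformly in $r\geq0$, and $ES_\pm^c\approx0$.
\item For $k\geq22c$ we have $v^k\approx S_+^cX+YS_-^{*c}$, for some operators with $\|X\|,\|Y\|\leq n^Cc$.
\item If $y$ has size $d$, then $S_-^{*c}yS_+^c\approx0$. For each sign there is a Laurent polynomial $g$, of degree at most $d$ and with coefficients bounded by $n^{Cd}$, such that $S_\pm^{*c}(y-g(u))S_\pm^c\approx0$.
\end{enumerate}
\end{theorem}

In proving (3) we may assume that $y$ is a monomial. We may also assume that $c$ exceeds a large multiple of $d$, since otherwise $g=0$ works.

\section{The orthogonal and symmetric cases}

We treat $O_n^+$ and $S_n^+$ together, by setting $(\ee,\delta)=(1,n)$ and $(\ee,\delta)=(2,\sqrt n)$ respectively. Write $\delta=q+q^{-1}$ with $q<1$. Then $q\leq\min(0.62,n^{-1/4})$ and $q^\ee\leq2/n$. Set
$$[m]=\frac{q^{-m}-q^m}{q^{-1}-q},\qquad\phi_m=\frac{[m]}{[m+1]}.$$
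We have $0\leq q-\phi_m\leq q^{2m+1}$ and $\delta-\phi_m=1/\phi_{m+1}$.

\subsection{Paths}
We use the standard action of Temperley-Lieb diagrams on the paths of a weighted graph. An oriented edge $\alpha$ has an origin $o(\alpha)$, a reverse $\bar\alpha$ and a weight $w_\alpha$.
\begin{enumerate}
\item For $O_n^+$ the graph has one vertex $*$ and $n$ loops, with $\bar\alpha=\alpha$ and $w_\alpha=1$.
\item For $S_n^+$ it is the star with center $*$ and $n$ leaves, with $w_\alpha=n^{-1/4}$ if $o(\alpha)=*$, and $w_\alpha=n^{1/4}$ otherwise.
\end{enumerate}
In both cases, consecutive edges of a path have inverse weights.

Let $\PP_m$ have as orthonormal basis the paths of length $m$ ending at $*$. The $n$ paths of length $\ee$ are called \emph{letters}, and are labelled $1,\dots,n$, so that $\PP_{\ee k}=(\CC^n)^{\otimes k}$. A cup at the vertex $x$ inserts $\sum_{o(\alpha)=x}w_\alpha\alpha\bar\alpha$, and a cap is its adjoint. For $S_n^+$, up to scalars, a cup at the center inserts a singleton and a cup at a leaf doubles a letter.

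By \cite{ba1,ba2}, the diagrams span the intertwiners between the tensor powers of $u$. If $p_m$ is the Jones-Wenzl projection and $\FF_m=p_m\PP_m$, then the spaces $\FF_{\ee k}$ carry the distinct irreducible representations, of dimensions $[\ee k+1]$.

Let $\mathsf e_i$ be the cup-cap at positions $i,i+1$, and let $P=1\otimes p_m$. The two forms of Wenzl's recursion, see \cite[Section 2.3]{fve}, are
\begin{equation}\label{eq:wenzl}
p_{m+1}=P-\phi_mP\mathsf e_1P=\sum_{i=0}^m(-1)^i\frac{[m+1-i]}{[m+1]}\,\mathsf e_i\cdots\mathsf e_1P.
\end{equation}
We need the following inequality of \cite{vve}, with a uniform constant:
\begin{equation}\label{eq:vv}
\|(p_{l+m}\otimes1_r)(1_l\otimes p_{m+r})-p_{l+m+r}\|\leq10q^m.
\end{equation}
To obtain it, extend the second projection to the left one strand at a time, using the sum in \eqref{eq:wenzl}. When the overlap is $j$, the first projection kills the terms with $1\leq i\leq j$, and each term with $i>j$ has norm at most $\delta q^i$. The total change is at most $\delta q^{m+1}/(1-q)^2\leq10q^m$.

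On $\FF=\bigoplus\FF_m$ define
$$\ell_\alpha\xi=p_{m+1}(\alpha\xi),\qquad\ell_\alpha^\circ=w_\alpha\ell_{\bar\alpha}^*.$$
Thus $\ell_\alpha^\circ\xi$ is obtained by capping the first two edges of $\alpha\xi$. Let $1_x$ be the projection onto the paths starting at $x$. We have $\sum\ell_\alpha\ell_\alpha^*=1$ on $\FF_m$ for $m\geq1$. The first formula in \eqref{eq:wenzl} gives, on $\FF_m$,
\begin{equation}\label{eq:comm}
\ell_\alpha^\circ\ell_\beta=w_\alpha\delta_{\bar\alpha\beta}1_{o(\alpha)}-\phi_m\ell_\alpha\ell_\beta^\circ.
\end{equation}
We also have the following identities, the first because $p_{m+2}$ kills cups, and the second by summing \eqref{eq:comm}:
\begin{equation}\label{eq:sums}
\sum_{o(\alpha)=x}w_\alpha\ell_\alpha\ell_{\bar\alpha}=0,\qquad\sum_\alpha w_{\bar\alpha}^2\ell_\alpha^*\ell_\alpha=\frac1{\phi_{m+1}}\leq\delta.
\end{equation}

For $\zeta\in\PP_{\ee k}\otimes\PP_{\ee k}$ let $u[\zeta]=\sum\zeta(\mathbf i,\mathbf j)u_{i_1j_1}\cdots u_{i_kj_k}$. For any real intertwiner $R$ we have
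\begin{equation}\label{eq:move}
u[R\xi\otimes\eta]=u[\xi\otimes R^*\eta].
\end{equation}
By Schur orthogonality, $\zeta\mapsto\sqrt{[\ee k+1]}\,u[\zeta]$ identifies $\bigoplus_k\FF_{\ee k}\otimes\FF_{\ee k}$ with $L^2(G)$. Our grading is by $k$. Set $a_\alpha=\ell_\alpha\otimes1$ and $b_\alpha=1\otimes\ell_\alpha$.

\begin{lemma}\label{lem:model}
If the letters $i,j$ are the paths $\alpha_1\dots\alpha_\ee$ and $\beta_1\dots\beta_\ee$, then $u_{ij}$ acts as $u_{\alpha_1\beta_1}\cdots u_{\alpha_\ee\beta_\ee}$, where on $\FF_m\otimes\FF_m$
$$u_{\alpha\beta}=\sqrt{\phi_{m+1}}\,a_\alpha b_\beta+\sqrt{\phi_m}\,a_\alpha^\circ b_\beta^\circ.$$
\end{lemma}

\begin{proof}
By \eqref{eq:wenzl} we have $1\otimes p_m=\sum R^*R$, where $R$ runs over the two maps $\alpha\xi\mapsto\ell_\alpha\xi$ and $\alpha\xi\mapsto\sqrt{\phi_m}\,\ell_\alpha^\circ\xi$. Using this $\ee$ times, we write the identity of $\CC^n\otimes\FF_{\ee k}$ as $\sum R^*R$, over $2^\ee$ real intertwiners. By \eqref{eq:move},
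$$u_{ij}u[\xi\otimes\eta]=\sum_Ru[R(i\xi)\otimes R(j\eta)].$$
The normalization contributes $\sqrt{\phi_{m+1}}$ for a step up from length $m$, and $1/\sqrt{\phi_m}$ for a step down.
\end{proof}

\subsection{Creation operators}
Let $S_\pm$ be the component of $u^{\pm1}$ which raises the degree by $1$. It is a contraction. The flip of $\FF\otimes\FF$ exchanges $a$ with $b$, $u$ with $u^*$, and $S_+$ with $S_-$, so statements about $S_+$ transfer to $S_-$.

Let $A_i,B_i$ be the products of the $a_\alpha$, respectively of the $b_\alpha$, along the letter $i$. Set
$$T=\sqrt q\sum_\alpha w_{\bar\alpha}a_\alpha b_\alpha,\qquad W=\sum_\alpha w_{\bar\alpha}a_\alpha b_\alpha^\circ.$$
On pairs of paths starting at $*$ we have $T^\ee=q^{\ee/2}\sum A_iB_i$. Hence
\begin{equation}\label{eq:S}
(S_+^c)_{ij}=q^{\ee/2}A_iT^{\ee(c-1)}B_j\theta_c,
\end{equation}
where $\theta_c$ acts on $\FF_m\otimes\FF_m$ as the scalar
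$$\left(\frac{1-q^{2m+2}}{1-q^{2m+2+2\ee c}}\right)^{1/2}\in[1/2,1].$$

\begin{lemma}\label{lem:T}
We have $\|T^N\|\leq2$ and $\|WT^N\|\leq n^Cq^N$. The following formulas hold up to errors of norm at most $n^Cq^N$, and so do those obtained by exchanging $a$ and $b$:
\begin{gather*}
b_\alpha^\circ T^{N+1}=\sqrt q\,w_\alpha^2a_{\bar\alpha}T^N,\qquad T^{*(N+1)}a_\alpha=\sqrt q\,T^{*N}b_{\bar\alpha}^\circ,\\
T^*T^{N+1}=T^N.
\end{gather*}
\end{lemma}

\begin{proof}
By Cauchy-Schwarz and \eqref{eq:sums}, $\|T\|^2\leq q/\phi_{m+1}$ on $\FF\otimes\FF_m$. The product telescopes, giving $\|T^N\|^2\leq1/(1-q^2)$. On the same space, \eqref{eq:comm} gives
$$b_\alpha^\circ T=\sqrt q\left(w_\alpha^2a_{\bar\alpha}(1\otimes1_{o(\alpha)})-\phi_mb_\alpha W\right).$$
Multiply by $w_{\bar\alpha}a_\alpha$ and sum over $\alpha$. The first term disappears by \eqref{eq:sums}, and we obtain
$$WT=-\phi_mTW.$$
This proves the bound on $WT^N$. On the range of $T$ the two paths have the same origin, so the vertex projection above can be dropped there, and the first formula follows. The second follows from the first by exchanging $a,b$ and taking adjoints. Finally, up to the stated error, $T^*T^{N+1}=q\sum w_{\bar\alpha}^2a_\alpha^*a_\alpha T^N$, and we conclude by \eqref{eq:sums}.
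\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:creation} (1)]
In $\sum_lu_{il}A_lT^{\ee(c-1)}$, expand $u_{il}$ by Lemma \ref{lem:model}. The term without annihilations gives $S_+^{c+1}$. In every other term, the sum over $l$ produces a product of $\ee$ factors $T/\sqrt q$ or $W$, at least one of which is $W$. Therefore
\begin{equation}\label{eq:step}
\|uS_+^c-S_+^{c+1}\|\leq n^Cq^c.
\end{equation}
Summing a geometric series gives the first assertion. Since $Eu=E$ here, we get $ES_+^c\approx ES_+^{c+r}$, and the right side tends weakly to $0$ as $r\to\infty$.
\end{proof}

\subsection{High powers}
Let $U_k\in M$ be the matrix formed by the degree $k$ components of the entries of $u^k$, so that $U_k\Omega=S_+^k\Omega$. Set $(\nu,r)=(q,2)$ for $O_n^+$ and $(\nu,r)=(-q^2,1)$ for $S_n^+$. Then $\rho$ is proportional to $|1+\nu z^r|^2$.

\begin{lemma}\label{lem:top}
For $k\geq3$ we have $\|v^k-F(U_k+\nu U_{k-r})\|\leq n^C\sqrt k\,q^k$.
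\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:span}
F(U_k-u^k)\in{\rm span}\{v^j:|j|<k\}.
\end{equation}
To a diagram $R$ from one letter to $2m+1$ letters we associate the matrix
$$(y_R)_{ij}=\sum_{\mathbf i,\mathbf j}\langle R(j),\,j_m\dots j_1\,i\,i_1\dots i_m\rangle\,u_{i_1j_1}\cdots u_{i_mj_m}.$$
If $R$ is the identity followed by nested cups then $y_R=u^m$, and the mirror diagram gives $u^{-m}$. By \eqref{eq:move}, a cup lying within the first $m$ or the last $m$ letters can be moved to the other side as a cap, which lowers $m$. We obtain $U_k$ from $u^k$ by applying $p_{\ee k}$ to the last $k$ letters. So $U_k-u^k$ is a combination of matrices $y_R$ with $m<k$, where $R$ has no cup of that kind.

In such a diagram every innermost cup touches the middle letter. For $O_n^+$ this forces $y_R=u^{\pm m}$. For $S_n^+$ there are two further possibilities. Either the middle letter is a singleton, and $Jy_R=y_R$, or it is joined to both of its neighbors, and $Dy_R=y_R$. Since $FJ=FD=0$, this proves \eqref{eq:span}.

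By \eqref{eq:step}, the sequence $u^{-k}U_k$ converges in $L^2(M)$ to a vector $\eta$, with error $n^Cq^k$. By Theorem \ref{thm:creation} (1) we have $E\eta=0$. Let $\mathcal H$ be the closed span of $v^{-1},v^{-2},\dots$ Then $\eta\in F+\mathcal H$ by \eqref{eq:span}. Also $\eta\perp\mathcal H$, because $U_k\perp u^j$ for $|j|<k$.

These two properties determine $\eta$, and by the formula for $\rho$ they hold for $F(1+\nu u^{-r})^{-1}$. Hence $v^k=u^k\eta+\nu u^{k-r}\eta$, and the element in the statement has $L^2$ norm at most $n^Cq^k$. It is a Laurent polynomial in $v$ of degree at most $k$, and $\rho\geq1/5$. So its operator norm is at most $C\sqrt k$ times its $L^2$ norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:creation} (2)]
Assume first that $20c\leq k\leq22c$, and put $K=\ee k$. For $\zeta\in\PP_K\otimes\PP_K$ and $0\leq m\leq K$ set
$$Z_m(\zeta)=q^{K/2}\sum\zeta(\alpha_1\dots\alpha_K,\beta_1\dots\beta_K)\prod_{l\leq K-m}a_{\alpha_l}b_{\beta_l}\prod_{l>K-m}a^\circ_{\alpha_l}b^\circ_{\beta_l},$$
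with the products in increasing order. Up to weights, the sum is the product of a row contraction, of $\zeta$ viewed as a matrix, and of a column contraction. The weights along each path telescope, so $\|Z_m(\zeta)\|\leq\sqrt n\,q^{K/2}\|\zeta\|$.

Suppose that $\zeta\in\FF_K\otimes\FF_K$. Expand $u[\zeta]$ by Lemma \ref{lem:model}, and move the annihilations to the right by \eqref{eq:comm}. The contraction terms vanish, since caps kill $\zeta$. Each exchange of a pair $a^\circ b^\circ$ with a pair $ab$ gives a factor at most $q^2$. Hence
\begin{equation}\label{eq:wick}
u[\zeta]=\sum_{m=0}^KZ_m(\zeta)\gamma_m,
\end{equation}
where $\gamma_m$ is independent of $\zeta$ and scalar on each degree. Counting words by their inversions bounds $\gamma_m$ by a Gaussian binomial coefficient, and so by $\prod_{l\geq1}(1-q^{2l})^{-1}\leq C$.

Let $\sigma^k_{ij}=\sum il_2\dots l_k\otimes l_2\dots l_kj$ and $\zeta_{ij}^k=(p_K\otimes p_K)\sigma_{ij}^k$. Then $(U_k)_{ij}=u[\zeta_{ij}^k]$. This element has $L^2$ norm at most $1$, so $\|\zeta_{ij}^k\|\leq2q^{-K/2}$. Concatenating in both tensor factors, put
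$$\zeta'=\sum_l\sigma_{il}^c\,\zeta_{lj}^{k-c}.$$
We have $\|\zeta'\|\leq2n^cq^{-K/2}$ and $\zeta_{ij}^k=(p_K\otimes p_K)\zeta'$. Moreover, $Z_m(\zeta')$ is unchanged if we apply $p_{K-m}\otimes1_m$ to both factors of $\zeta'$. For $m\leq K/2$, the inequality \eqref{eq:vv} therefore gives
$$\|Z_m(\zeta_{ij}^k)-Z_m(\zeta')\|\leq40\,n^{c+1/2}q^{K/2-\ee c}\leq40\,n^{1/2-c}.$$
On the other hand, by \eqref{eq:S},
$$Z_m(\zeta')=\sum_l(S_+^c)_{il}\,\theta_c^{-1}Z_m(\zeta_{lj}^{k-c}).$$

By \eqref{eq:wick}, every homogeneous component of the operator $U_k$ which does not lower the degree is thus $\approx S_+^cX$, with $\|X\|\leq n^C$. The other components are adjoints of raising components of $U_k^*$, to which the same argument applies with $S_-$. So $U_k\approx S_+^cX+YS_-^{*c}$, with $\|X\|,\|Y\|\leq n^Cc$.

Together with Lemma \ref{lem:top} and $FS_+^c\approx S_+^c$, this proves (2) for $k=22c$. For larger exponents we multiply on the left by $u^j$, and use $u^jS_+^c\approx S_+^cS_+^j$.
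\end{proof}

\subsection{Mixing}
It remains to understand the operators placed between two long strings.

\begin{lemma}\label{lem:mixing}
Let $V$ be a word of length at most $d$ in $a_\alpha,a_\alpha^\circ,b_\alpha,b_\alpha^\circ$, which changes the lengths of the two paths by $r$ and $r'$. For $N\geq8d$ there is a scalar $\lambda$ with $|\lambda|\leq n^{Cd}$, equal to $0$ if $r\neq r'$, such that on pairs of paths starting at $*$ we have
$$\|T^{*N}VT^N-\lambda T^{*N}T^{N+r}\|\leq n^{Cd}q^{N/C}.$$
\end{lemma}

\begin{proof}
We rewrite expressions $T^{*N'}VT^{N''}$ by using Lemma \ref{lem:T}, and \eqref{eq:comm} with $\phi_m$ replaced by $q$. The exponents will stay above $N/2$, so each rewriting costs an error of at most $n^{Cd}q^{N/2}$.

First, move the rightmost annihilation operator to the right. Either it is contracted on the way, or it reaches $T^{N''}$ and turns into a creation operator. The coefficients produced have absolute sum at most $n^C$. After at most $d$ such moves, only creation operators remain. The vertex projections coming from contractions are absorbed by these operators, since the two paths have the same origin on the range of $T$. If no creation operator remains, we are left with $V=1_x$.

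We now apply the following steps to each term, stopping when $V=1_*$.

(a) Suppose that $V=a_\alpha V'$. Replace $T^{*N'}a_\alpha$ by $\sqrt q\,T^{*(N'-1)}b_{\bar\alpha}^\circ$, and move this annihilation operator to the right as above. We obtain shorter words, with coefficients of absolute sum at most $n^C$, and one word of the same length, for which $N''$ has dropped by $1$. The coefficient of this last word is $\pm q^{1+j}w_\beta^2$. Here $j$ is the number of $b$'s in $V$, and $b_\beta^\circ$ is the operator which reaches $T^{N''}$. If $V$ consists of $b$'s only, we exchange the roles of $a$ and $b$.

(b) Suppose that $V=1_x$, with $x$ a leaf. Then $1_xT=\sqrt q\,w_{\bar\alpha}a_\alpha b_\alpha$, where $\alpha$ is the edge leaving $x$. By (a) and the last formula of Lemma \ref{lem:T}, our expression becomes
$$qw_{\bar\alpha}^2\,T^{*(N'-1)}1_*T^{N''-1}-q^2\,T^{*(N'-2)}1_xT^{N''-2}.$$
We count the first term as a shorter word.

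In a nonzero term, the weight $w_\beta$ in (a) is determined by the parity of $N''$. So these weights alternate along any branch of the procedure, and contribute at most $\sqrt n$ in total. Apart from this, each step which does not shorten the word contributes at most $q$, and a branch has at most $d+1$ shortenings. The branches with $L$ steps thus have total coefficient at most
$$\sqrt n\sum_{j\leq d+1}\binom Ljn^{Cj}q^{L-j}\leq n^{Cd}q^{L/2},$$
where we used $\binom Lj\leq4^j(5/4)^L$ and $5/4\leq q^{-1/2}$.

Run the procedure for $\lfloor N/8\rfloor$ steps. By the last bound, the unfinished branches and the accumulated errors contribute at most $n^{Cd}q^{N/C}$, and the finished branches have total coefficient at most $n^{Cd}$.

All the rewritings preserve the changes in the two lengths. So a branch can finish only if $r=r'$, and then it ends with $T^{*N'}1_*T^{N'+r}$. On our subspace this is either $0$ or $T^{*N'}T^{N'+r}$, according to parity. By Lemma \ref{lem:T}, we may replace the latter by $T^{*N}T^{N+r}$.
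\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:creation} (3)]
Put $N=\ee(c-1)$. By \eqref{eq:S},
$$(S_+^{*c}yS_+^c)_{j'j}=q^\ee\,\theta_cB_{j'}^*T^{*N}\Big(\sum_{i',i}A_{i'}^*y_{i'i}A_i\Big)T^NB_j\theta_c.$$
Expand $y$ by Lemma \ref{lem:model}. It acts on long paths, so we may replace each $\phi_m$ by $q$. The middle sum becomes a combination of words of length at most $Cd$, with total coefficient at most $n^{Cd}$. Each word changes both lengths by the same amount $\ee r$, with $|r|\leq d$. By Lemma \ref{lem:mixing}, its contribution is approximately a multiple of
$$\theta_cB_{j'}^*T^{*N}T^{N+\ee r}B_j\theta_c\approx(S_+^{*c}S_+^{c+r})_{j'j}\approx(S_+^{*c}u^rS_+^c)_{j'j}.$$
The first relation uses $\theta_{c+r}\approx\theta_c$, and $q^\ee\sum A_i^*A_i\approx1$ on long paths, which follows from \eqref{eq:sums}. The second follows from (1). Summing over the words gives the polynomial $g$.

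For $S_-^{*c}yS_+^c$ the middle sum is $\sum B_{i'}^*y_{i'i}A_i$. Here the changes in the two lengths differ by $2\ee$, so Lemma \ref{lem:mixing} applies with $\lambda=0$.
\end{proof}

\section{The hyperoctahedral case}

For $H_n^+$ most of the preceding estimates become identities. In this section $\alpha,\beta$ denote pairs of indices. The projections $p_\alpha=u_\alpha^2$ generate a copy $B$ of $L^\infty(S_n^+)$, on which we consider the states $h_\alpha(x)=nh(p_\alpha x)$.

We use the description of the Haar state due to Fima and Troupel \cite[Theorem 3.2]{ftr}. Let $g_i=\sum_ju_{ij}$. Then $h(x_0g_{i_1}x_1\cdots g_{i_m}x_m)=0$ for $m\geq1$ and $x_l\in B$, provided that $x_l$ is orthogonal to $p_{i_l1},\dots,p_{i_ln}$ whenever $i_l=i_{l+1}$.

Call a word $x_0u_{\alpha_1}x_1\cdots u_{\alpha_m}x_m$ \emph{reduced} if $h_{\alpha_l}(x_l)=0$ whenever $\alpha_l=\alpha_{l+1}$. Since $u_{ij}=p_{ij}g_ip_{ij}$, the reduced words of length $m\geq1$ have integral zero. Products are reduced by means of
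\begin{equation}\label{eq:reduce}
u_\alpha xu_\alpha=u_\alpha(x-h_\alpha(x))u_\alpha+h_\alpha(x)p_\alpha.
\end{equation}
It follows that reduced words of different lengths are orthogonal, and this defines our grading. We have $u_\alpha=\ell_\alpha+\ell_\alpha^*$, with $\ell_\alpha$ raising the length by $1$. From \eqref{eq:reduce} and $u_\alpha^2=p_\alpha$ we get
\begin{equation}\label{eq:H}
\ell_\alpha^*x\ell_\beta=\delta_{\alpha\beta}h_\alpha(x)\ell_\alpha^*\ell_\alpha\quad(x\in B),\qquad\ell_\alpha^*\ell_\alpha=p_\alpha-\ell_\alpha\ell_\alpha^*.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:creation} for $H_n^+$]
Let $S_\pm$ be the raising part of $v^{\pm1}$. These matrices have zero diagonal, and $(S_+)_{ij}=\ell_{ij}$, $(S_-)_{ij}=\ell_{ji}$ for $i\neq j$. Transposition of the indices exchanges the two signs.

(1) We have $v=S_++S_-^*$, and $S_-^*S_+=0$ by \eqref{eq:H}. The projection $E=D^2$ preserves the degree and $Ev=0$, so $ES_+=0$. Hence $uS_+=vS_+=S_+^2$.

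(2) We have $v^k=\sum_{a=0}^kS_+^aS_-^{*(k-a)}$. The terms with $a\geq c$ add up to $S_+^cv^{k-c}$, and each of the remaining $c$ terms ends with $S_-^{*c}$.

(3) By \eqref{eq:reduce}, a monomial of degree at most $d$ is a sum of reduced words, with $\sum\prod_l\|x_l\|\leq3^d$. By \eqref{eq:H}, a reduced word of length $m$ is a sum of $m+1$ terms in which all the $\ell$'s precede all the $\ell^*$'s.

Let $x\in M_n(B)$. For $i\neq j$ we have $\ell_{ij}^*\ell_{jk}=0$ and $\ell_{ij}^*\ell_{ki}=0$. So \eqref{eq:H} gives $\ell_\alpha^*xS_\pm^2=x'S_\pm$, with $x'\in M_n(B)$ and $\|x'\|\leq n\|x\|$. Using this formula and its adjoint, we write $S_\pm^{*c}yS_+^c$ as a sum of terms
$$S_\pm^{*a}xS_+^b,\qquad c-d\leq a,b\leq c,\quad x\in M_n(B),$$
with $\sum\|x\|\leq n^{Cd}$. In the same way, $S_+^*xS_+^2=\Gamma(x)S_+$ and $S_-^*xS_+^2=\Gamma'(x)S_+$, where
$$\Gamma(x)=\sum_{i\neq j}h_{ij}(x_{ii})\,e_{jj}\otimes p_{ij},\qquad\Gamma'(x)=\sum_{i\neq j}h_{ij}(x_{ji})\,e_{ij}\otimes p_{ij}.$$

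We apply these formulas $\lfloor c/2\rfloor$ times. Recall that $h_{ij}(p_{kl})=1/(n-1)$ for $i\neq k$ and $j\neq l$. So each application of $\Gamma'$ after the first divides the largest coefficient by $n-1$, and $S_-^{*c}yS_+^c\approx0$.

For $m\geq2$ we have $\Gamma^m(x)=\sum_{i\neq j}f_m(i)\,e_{jj}\otimes p_{ij}$, where
$$f_{m+1}(i)=\frac1{n-1}\sum_{k\neq i}f_m(k).$$
Hence $f_m$ tends to a constant $\lambda$, with $|\lambda|\leq\|x\|$, at the rate $(n-1)^{-m}$. So $\Gamma^m(x)$ tends to $\lambda F$ at this rate. Since $S_+^*S_+^2=\Gamma(1)S_+=S_+$, we get $S_+^{*a}xS_+^b\approx\lambda S_+^{*c}u^{b-a}S_+^c$. This proves (3).
\end{proof}

\section{Freeness of high powers}

From now on the three basic families are treated together. For $y\in M$, let $\EE(y)$ be the conditional expectation of $FyF$ onto $\{u\}''$, and let $\mathring y=FyF-\EE(y)$. We call $y$ \emph{centered} if $y=\mathring y$. For all $a,b\in\ZZ$ we have
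\begin{equation}\label{eq:center}
v^ayv^b=v^a\mathring yv^b+\EE(y)v^{a+b}.
\end{equation}

\begin{theorem}\label{thm:free}
Let $y_0,\dots,y_s$ have order $d$, with $y_1,\dots,y_{s-1}$ centered. Then
$$|\tau(y_0v^{k_1}y_1\cdots v^{k_s}y_s)|\leq n^{Cd-\min|k_i|/C}.$$
\end{theorem}

\begin{proof}
We claim that if $y$ is centered of order $d$, then
\begin{equation}\label{eq:small}
S'^{*c}yS^c\approx0\qquad\text{for all }S,S'\in\{S_+,S_-\}.
\end{equation}
Choose $y'$ of size $d'=C(d+t)$ within $n^{-t}$ of $y$, and write $\eta=n^{Cd'-c/C}$. Let $g$ be the polynomial associated to $y'$ and $S_+$ by Theorem \ref{thm:creation} (3).

Since $S_-^*\Omega=0$, part (2) of that theorem gives $v^k\Omega\approx S_+^cX\Omega$ for all large $k$. So $|\tau(v^{-l}(y'-g(u))v^k)|\leq\eta$ for all large $k,l$. As $y$ is centered, it follows that $|\tau(g(u)v^j)|\leq\eta+n^{-t}$ for every $j\in\ZZ$. Using $\rho\geq1/5$, we get
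$$\|\hat g\|_1^2\leq15d'\int|g|^2\rho\,dz\leq15d'\,\|\hat g\|_1(\eta+n^{-t}).$$
This bounds $\|g(u)\|$, and gives $\|S_+^{*c}yS_+^c\|\leq16d'(\eta+n^{-t})$. The same bound holds for $S_-$, by using $v^{-k}$, and it holds directly for mixed signs. Taking $t$ to be a small enough fixed multiple of $c$ proves \eqref{eq:small}.

The same approximation shows that $\Omega^*y_0S_\pm^c\approx0$ and $S_\pm^{*c}y_s\Omega\approx0$, because these operators vanish for elements of size less than $c$.

Now take $c=\lfloor\min|k_i|/22\rfloor$, the result being trivial if $c=0$. By Theorem \ref{thm:creation} (2) and its adjoint, each $v^{k_i}$ is approximately the sum of a term beginning with some $S_\pm^c$ and a term ending with some $S_\pm^{*c}$. Expand the product accordingly. If the first factor is of the first kind, or the last factor is of the second kind, then the trace is $\approx0$ by the previous paragraph. Otherwise some factor of the second kind is followed by a factor of the first kind, and \eqref{eq:small} applies.
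\end{proof}

\begin{proposition}\label{prop:E}
If $y$ has order $d$, then so do $\EE(y)$ and $\mathring y$. For $x\in M_n(\CC)$ we have $\EE(x)=\frac{\Tr(xP)}{\Tr P}F$, where $P=1$ for $O_n^+,H_n^+$, and $P=1-J$ for $S_n^+$.
\end{proposition}

\begin{proof}
We have $\EE(y)=g(u)F$, where $g\rho=\sum_j\tau(yv^{-j})z^j$. By Theorem \ref{thm:free} with $s=1$, the coefficients of this series are at most $n^{Cd-|j|/C}$. The function $1/\rho$ is constant for $H_n^+$. In the other cases it is a bounded multiple of $|1+\nu z^r|^{-2}$, and has coefficients at most $Cq^{|j|/2}$. Hence $|\hat g(j)|\leq n^{Cd-|j|/C}$, and truncating the Fourier series proves the first assertion.

By invariance of $h$, the matrix $({\rm id}\otimes h)(v^j)$ commutes with the classical group $O_n$, $H_n$ or $S_n$. In the last case it is killed by $J$. So it is a multiple of $P$, which gives the second assertion.
\end{proof}

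We can now let $k\to\infty$ with $n$ fixed. Put $A=\{u\}''$, and consider the tracial amalgamated free product
$$\widetilde M=M*_A\big(AE\oplus(AF\,\bar\otimes\,L^\infty(\TT))\big).$$
Let $V\in\widetilde M$ be $F$ tensored with the identity function of $\TT$, with the conventions $V^0=F$ and $V^{-1}=V^*$.

\begin{theorem}\label{thm:limit}
Fix a basic quantum group $G$. If $y_0,\dots,y_s$ have order $d$, and $m_1,\dots,m_s\in\ZZ$, then
$$\lim_{k\to\infty}\tau(y_0v^{km_1}y_1\cdots v^{km_s}y_s)=\tau(y_0V^{m_1}y_1\cdots V^{m_s}y_s).$$
\end{theorem}

\begin{proof}
We use induction on $s$. A factor with $m_i=0$ equals $F$ on both sides, and can be absorbed. The formula \eqref{eq:center} holds for $V$ as well. So by Proposition \ref{prop:E} and induction, we may assume that all $m_i$ are nonzero and that $y_1,\dots,y_{s-1}$ are centered. The left side is then $0$ by Theorem \ref{thm:free}, and the right side is $0$ by freeness.
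\end{proof}

Since $u^k=E_++(-1)^kE_-+v^k$, this determines the limiting joint law of the entries of $u^k$, along even and along odd $k$. In the orthogonal case the answer is particularly simple.

\begin{corollary}\label{cor:rains}
Let $G=O_n^+$, with $n\geq3$ fixed. As $k\to\infty$, the matrix $u^k$ becomes a Haar unitary, $*$-free from $M_n(\CC)$. Jointly in $m\in\ZZ$, we have the convergence in moments
$$\Tr(u^{km})\longrightarrow\frac1n\left(z_1^m+\dots+z_{n^2}^m\right),$$
where $z_1,\dots,z_{n^2}$ are $*$-free Haar unitaries.
\end{corollary}

\begin{proof}
Here $v=u$, and the traceless scalar matrices are centered. So the first assertion follows from Theorem \ref{thm:free}.

For a family of matrices free from $M_n(\CC)$, a free cumulant of order $r$ of the entries vanishes unless the indices match cyclically. When they do, it equals $n^{1-r}$ times the cumulant of the matrices \cite[Theorem 14.18]{nsp}. So the limiting cumulants of the traces are $n^{2-r}\kappa_r(z_1^{m_1},\dots,z_1^{m_r})$, and these are the cumulants of the right side.
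\end{proof}

\section{Moments of powers}

Theorem \ref{thm:free} deals with the case where all the exponents are large. We now deduce from it a description of the moments for arbitrary exponents.

For $k\in\ZZ^s$ and $\pi\in NC(s)$, let $k_\pi\in\ZZ^{|\pi|}$ be the vector of the sums of the $k_i$ over the blocks of $\pi$. Let $\mathcal C_s(R)$ be the finite dimensional space of functions
\begin{equation}\label{eq:class}
\Phi(k)=\sum_{\pi\in NC(s)}\varphi_\pi(k_\pi),
\end{equation}
where $\varphi_\pi(m)=0$ whenever $|m|=\max|m_i|$ exceeds $R$.

\begin{lemma}\label{lem:components}
For $\Phi\in\mathcal C_s(R)$ we have $\|\varphi_\pi\|_\infty\leq C\|\Phi\|_\infty$, with $C$ independent of $R$.
\end{lemma}

\begin{proof}
Choose a generic $l\in\ZZ^s$ with $l_\pi=0$, so that $l_\sigma=0$ only when $\sigma\geq\pi$. For large $N$ we have $\Phi(k+Nl)=\sum_{\sigma\geq\pi}\varphi_\sigma(k_\sigma)$. The result follows by M\"obius inversion.
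\end{proof}

\begin{proposition}\label{prop:approx}
Let $y_0,\dots,y_s$ have order $d$, and put
$$\Phi(k)=\tau(y_0v^{k_1}y_1\cdots v^{k_s}y_s).$$
For every $t\geq0$, the function $\Phi$ is uniformly within $n^{-t}$ of an element of $\mathcal C_s(C(d+t))$. Consequently $\Phi$ has the form \eqref{eq:class}, with $|\varphi_\pi(m)|\leq n^{Cd-|m|/C}$.
\end{proposition}

\begin{proof}
We prove the first assertion by induction on $s$, the case $s=0$ being trivial. An error $Cn^{-t}$ is enough, since we may increase $t$ by a constant.

Apply \eqref{eq:center} successively to $y_1,\dots,y_{s-1}$. A term containing $\EE(y_i)$ is a function of the same type in $s-1$ variables, one of which is $k_i+k_{i+1}$. It is covered by Proposition \ref{prop:E} and induction, because doubling a point of a noncrossing partition creates no crossing. So we may assume that $y_1,\dots,y_{s-1}$ are centered.

By Theorem \ref{thm:free}, there is $R=C(d+t)$ such that $|\Phi(k)|\leq n^{-t}$ when all $|k_i|>R$. By inclusion-exclusion, $\Phi$ is within $n^{-t}$ of
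$$\sum_{\emptyset\neq I\subset\{1,\dots,s\}}(-1)^{|I|+1}\sum_{a\in\ZZ^I,\,|a|\leq R}1_{\{k_I=a\}}\,\Phi(a,k_{I^c}).$$
Absorb the factors $v^{a_i}$ into the $y_j$. Then $\Phi(a,\cdot)$ is a function of the same type, with fewer variables and with elements of order $d+t$. By induction it is within $n^{-t}$ of $\mathcal C_{s-|I|}(C(d+t))$. Multiplication by $1_{\{k_I=a\}}$ adds singletons to the partitions, and so leads to $\mathcal C_s(C(d+t))$. For a given $I$ the terms have disjoint supports, so the total error is at most $2^sn^{-t}$.

By Lemma \ref{lem:components}, the components of these approximations converge uniformly as $t\to\infty$. Their limits are bounded by $n^{Cd}$, and by $Cn^{-t}$ when $|m|>C(d+t)$. This gives the second assertion.
\end{proof}

Call \emph{stratum} a subset of $\TT^s$ obtained by setting some of the coordinates equal to $1$ or $-1$, and identifying the others along the blocks of a noncrossing partition. Each stratum is a translate of a torus.

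\begin{theorem}\label{thm:structure}
Let $G$ be basic. There is a complex measure $\mu$ on $\TT^s$ such that, for all bounded Borel functions $f_i$,
$$\int_G\Tr f_1(u)\cdots\Tr f_s(u)\,du=\int_{\TT^s}f_1\otimes\dots\otimes f_s\,d\mu.$$
It is a sum of real analytic densities on the strata. The Fourier coefficient of index $m$ of each density is bounded by $n^{C-|m|/C}$.
\end{theorem}

\begin{proof}
For $x_1,\dots,x_s\in M$ we have
$$h(\Tr x_1\cdots\Tr x_s)=n\sum_{i_1,\dots,i_s}\tau(e_{1i_1}x_1e_{i_1i_2}x_2\cdots x_se_{i_s1}).$$
Take $x_i=u^{k_i}=E_++(-1)^{k_i}E_-+v^{k_i}$, and expand. Each term is a product of signs $(-1)^{k_i}$ and of a function of the remaining exponents, to which Proposition \ref{prop:approx} applies with $d=1$. A product of such signs with $\varphi_\pi(k_\pi)$ is the Fourier transform of a density on a stratum, whose coefficients are given by $\varphi_\pi$.

This proves the formula for Laurent polynomials. It extends to Borel functions by bounded pointwise limits, one variable at a time.
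\end{proof}

The point is that the coefficients decay as powers of $n$. To any given order in $1/n$, only finitely many of them matter. Set
$$X(f)=\Tr f(u)-n\int f\,dz,$$
so that $X(z^k)=\Tr(u^k)$ for $k\neq0$, and $X(1)=0$.

\begin{theorem}\label{thm:expansion}
Consider any of the seven families in the Main Theorem, and fix $s$. For $n\geq5$ there is a complex measure $\mu_n$ on $\TT^s$ such that
$$\int_GX(f_1)\cdots X(f_s)\,du=\int_{\TT^s}f_1\otimes\dots\otimes f_s\,d\mu_n$$
for all bounded Borel functions $f_i$. There are complex measures $\nu_0,\nu_1,\dots$, independent of $n$, such that for every $N\geq1$
$$\Big\|\mu_n-\sum_{j<N}n^{-j}\nu_j\Big\|\leq C_{s,N}\,n^{-N}$$
in total variation. The moments of $\nu_0$ with nonzero exponents are the numbers of partitions in \eqref{eq:bcs}.
\end{theorem}

\begin{proof}
Suppose first that $G$ is basic. We obtain $\mu_n$ from the measure in Theorem \ref{thm:structure} by centering each variable, an operation of norm at most $2^s$. For $R$ large enough in terms of $s$ and $N$, discarding the coefficients with $|m|>R$ changes $\mu_n$ by at most $n^{-N}$. So $\mu_n$ is within $n^{-N}$ of a finite dimensional space of measures $\mathcal V$ which does not depend on $n$.

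The Fourier coefficients separate the points of $\mathcal V$. We can therefore choose $k^1,\dots,k^L\in\ZZ^s$ and a basis $\lambda_1,\dots,\lambda_L$ of $\mathcal V$ such that $\lambda=\sum\hat\lambda(k^l)\lambda_l$ for all $\lambda\in\mathcal V$. It follows that
$$\Big\|\mu_n-\sum_{l=1}^L\hat\mu_n(k^l)\lambda_l\Big\|\leq C_{s,N}\,n^{-N}.$$
Each $\hat\mu_n(k^l)$ is either zero or a moment with fixed exponents. By the Weingarten formula \cite{bsp} it is a rational function of $n$, and by \eqref{eq:bcs} it has a finite limit. Expanding these finitely many functions in $1/n$ gives the expansion of $\mu_n$. Its coefficients do not depend on $N$, by uniqueness of asymptotic expansions.

The other four families are described in \cite{rau,web}. For $B_n^+$ and $B_n^{\#+}$, the matrix $u$ is conjugate by a scalar matrix to $u_0\oplus g$, with $u_0$ the fundamental representation of $O_{n-1}^+$. Here $g=1$ in the first case, and $g$ is a symmetry of trace zero, free from the entries of $u_0$, in the second. By the moment-cumulant formula, $\mu_n$ is a fixed linear combination of tensor products of the measures for $O_{n-1}^+$ and of measures independent of $n$. So it has an expansion too.

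For $S_n'^+=S_n^+\times\ZZ_2$ and $B_n'^+=B_n^+\times\ZZ_2$, the matrix $u$ is multiplied by an independent sign. So $\mu_n$ is the symmetrization under $z\mapsto-z$ of the measure for $S_n^+$ or $B_n^+$. In all cases, \eqref{eq:bcs} identifies $\nu_0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
For $n\geq5$ the estimate is Theorem \ref{thm:expansion} with $N=1$. For $n\leq4$ the integral is at most $4^s$, and the number of partitions is at most $\|\nu_0\|$.

For optimality, fix $n\geq5$ and let $\Phi(k,l)=\int_G\Tr(u^k)\Tr(u^l)\,du$, with $G$ basic. By \eqref{eq:center}, Theorem \ref{thm:free} and Proposition \ref{prop:E}, as $k\to\infty$,
$$h(\Tr v^{k+j}\,\Tr v^{-k})=n\sum_{a,b}\tau(v^{k+j}e_{ab}v^{-k}e_{ba})\longrightarrow\frac{n\tau(v^j)}{\Tr P}.$$
In $\Phi(k+j,-k)$, the terms mixing $v$ with $E_\pm$ tend to $0$, and those involving only $E_\pm$ depend only on parities. Since $\tau(v^{j+4})=0$ for $j\geq0$, we get
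$$\Phi(k+j,-k)-\Phi(k+j+4,-k)\longrightarrow\frac{n\tau(v^j)}{\Tr P}.$$
Take $j=2,1,0$ for $O_n^+,S_n^+,H_n^+$ respectively. The limits are $\frac1n$, $-\frac1{n-1}$ and $1-\frac1n$. For $B_n^+$ and $j=2$ the limit is $\frac1{n-1}$, by the result for $O_{n-1}^+$.

Each of these numbers is at distance at least $1/n$ from the integers, while the numbers of partitions are integers. So the supremum of the error at $s=2$ is at least $1/(2n)$.
\end{proof}

\section{Norms of traces}

Theorem \ref{thm:expansion} bounds each moment of $X(f)$ independently of $n$. We show here that the operator norm is bounded as well.

\begin{theorem}\label{thm:norm}
There is an absolute constant $C$ such that $\|X(f)\|\leq C\|f\|_\infty$ in $L^\infty(G)$, for the seven families, all $n$, and all bounded Borel functions $f$.
\end{theorem}

\begin{proof}
Small $n$ is trivial, and by the reductions in the proof of Theorem \ref{thm:expansion} we may assume that $G$ is basic. We first check that
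\begin{equation}\label{eq:row}
\Tr(S_\pm^2S_\pm^{*2})\leq2/n.
\end{equation}
For $O_n^+,S_n^+$ the left side is at most $\Tr(S_\pm S_\pm^*)\leq q^\ee$. For $H_n^+$, the relations \eqref{eq:H} show that the entries $x_{ik}$ of $S_+^2$ have orthogonal ranges, and that $x_{ik}^*x_{ik}\leq\frac1{n-1}\sum_jp_{jk}=\frac1{n-1}$. The case of $S_-$ is symmetric.

By \eqref{eq:row} and Cauchy-Schwarz, $\|\Tr(S_\pm^2x)\|\leq2\|x\|$ for any operator $x$. So the self-adjoint contraction $Q=1-S_+^2S_+^{*2}-S_-^2S_-^{*2}$ satisfies
\begin{equation}\label{eq:Q}
\|\Tr(x-QxQ)\|\leq8\|x\|.
\end{equation}
Taking homogeneous components in Theorem \ref{thm:creation} (1) gives $S_\pm^*S_\pm^{c+1}\approx S_\pm^c$ and $S_\mp^*S_\pm^c\approx0$. Hence $QS_\pm^c\approx0$, and part (2) of that theorem yields
\begin{equation}\label{eq:decay}
\|Qv^kQ\|\leq n^{C-|k|/C}.
\end{equation}

Next we show that $\|\Tr v^k\|\leq C6^k$ for $k\geq1$. For $H_n^+$ we have $\Tr v=0$. For $k\geq2$, every term of $v^k=\sum S_+^aS_-^{*(k-a)}$ begins with $S_+^2$ or ends with $S_-^{*2}$, except for $S_+S_-^*$. The trace of this last term is $\sum_{i\neq j}\ell_{ij}\ell_{ji}^*$, which is a contraction.

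For $O_n^+,S_n^+$, expand $\Tr(u^k)$ by Lemma \ref{lem:model} into $2^{\ee k}$ terms, with scalar factors at most $q^{\ee k/2}$. Consider a term in which the $l$-th factor $u$ has $m_l$ steps down. By \eqref{eq:sums}, the $a$-part of this factor has norm at most $\delta^{m_l/2}$ as a row, and its $b$-part has norm at most $\delta^{(\ee-m_l)/2}$ as a column. Since the $a$'s commute with the $b$'s, each summation index pairs such a row with such a column. Hence $\|\Tr u^k\|\leq(2\sqrt{q\delta})^{\ee k}\leq6^k$, and we conclude by Proposition \ref{prop:law}.

Finally, let $f$ be a Laurent polynomial with $\|f\|_\infty\leq1$. By Proposition \ref{prop:law} and \eqref{eq:Q}, $\Tr f(u)$ is within $C$ of $\sum_k\hat f(k)\Tr(Qv^kQ)$. By \eqref{eq:decay}, the terms with $|k|$ above an absolute constant contribute at most $1$. In the remaining terms we may remove $Q$, by \eqref{eq:Q}. Those with $k\neq0$ are then bounded by the above, and the one with $k=0$ is $n\hat f(0)+O(1)$. The Borel case follows by bounded approximation, almost everywhere for $dz+\delta_1+\delta_{-1}$.
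\end{proof}

\section{Concluding remarks}

Our results suggest an answer to the eigenvalue question in \cite{bcs}. For a Borel set $I\subset\TT$, the positive operator $\Tr1_I(u)$ plays the role of the number of eigenvalues in $I$. By Theorem \ref{thm:norm} it differs from $n|I|$ by a uniformly bounded operator. By Theorem \ref{thm:structure} its moments decompose as those of a point process do, with noncrossing partitions in place of all partitions.

For $O_n^+$, Theorem \ref{thm:expansion} and \cite[Theorem 4.1]{bcs} show that the variables $X(f)$, with $f$ real, bounded and Borel, converge to a semicircular family. The means are $\hat f(2)+\hat f(-2)$, and the covariances are
$$\sum_{k\neq0}\hat f(k)\hat g(-k)+\sum_{|k|=1,2}\hat f(k)\hat g(k).$$
Up to a finite rank term, this is the covariance of a free Brownian bridge. In the classical case the variance involves $\sum|k||\hat f(k)|^2$, and diverges for the indicator function of an arc \cite{dev}.

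Several questions remain open. We have not tracked the dependence of $C_s$ on $s$, and we do not know whether one can take $C_s=C^s$. We have no closed formula for the densities in Theorem \ref{thm:structure} when $s\geq2$. Finally, uniformity in the exponents fails for the classical easy groups and holds for the free ones, and it would be interesting to locate the boundary among the intermediate easy quantum groups.

\begin{thebibliography}{99}

\bibitem{ba1}T. Banica, Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$, {\em C. R. Acad. Sci. Paris} {\bf 322} (1996), 241--244.

\bibitem{ba2}T. Banica, Symmetries of a generic coaction, {\em Math. Ann.} {\bf 314} (1999), 763--780.

\bibitem{ba3}T. Banica, Quantum permutation groups, arXiv:2012.10975.

\bibitem{bcs}T. Banica, S. Curran and R. Speicher, Stochastic aspects of easy quantum groups, {\em Probab. Theory Related Fields} {\bf 149} (2011), 435--462.

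\bibitem{bsp}T. Banica and R. Speicher, Liberation of orthogonal Lie groups, {\em Adv. Math.} {\bf 222} (2009), 1461--1501.

\bibitem{bar}I. Baraquin, Stochastic aspects of the unitary dual group, arXiv:1905.05589.

\bibitem{cul}G. C\'ebron and M. Ulrich, Haar states and L\'evy processes on the unitary dual group, {\em J. Funct. Anal.} {\bf 270} (2016), 2769--2811.

\bibitem{dev}P. Diaconis and S. N. Evans, Linear functionals of eigenvalues of random matrices, {\em Trans. Amer. Math. Soc.} {\bf 353} (2001), 2615--2633.

\bibitem{dsh}P. Diaconis and M. Shahshahani, On the eigenvalues of random matrices, {\em J. Appl. Probab.} {\bf 31A} (1994), 49--62.

\bibitem{ftr}P. Fima and A. Troupel, Operator algebras of free wreath products, {\em Adv. Math.} {\bf 441} (2024), arXiv:2302.01130.

\bibitem{fve}A. Freslon and R. Vergnioux, The radial MASA in free orthogonal quantum groups, {\em J. Funct. Anal.} {\bf 271} (2016), arXiv:1601.04204.

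\bibitem{hne}E. Habbestad and S. Neshveyev, Subproduct systems with quantum group symmetry, arXiv:2111.10911.

\bibitem{hio}C. Houdayer and A. Ioana, Asymptotic freeness in tracial ultraproducts, arXiv:2309.15029.

\bibitem{nsp}A. Nica and R. Speicher, {\em Lectures on the combinatorics of free probability}, Cambridge University Press (2006).

\bibitem{pop}S. Popa, Maximal injective subalgebras in factors associated with free groups, {\em Adv. Math.} {\bf 50} (1983), 27--48.

\bibitem{rai}E. M. Rains, High powers of random elements of compact Lie groups, {\em Probab. Theory Related Fields} {\bf 107} (1997), 219--241.

\bibitem{rau}S. Raum, Isomorphisms and fusion rules of orthogonal free quantum groups and their free complexifications, {\em Proc. Amer. Math. Soc.} {\bf 140} (2012), 3207--3218.

\bibitem{vve}S. Vaes and R. Vergnioux, The boundary of universal discrete quantum groups, exactness, and factoriality, {\em Duke Math. J.} {\bf 140} (2007), 35--84.

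\bibitem{ver}R. Vergnioux, Orientation of quantum Cayley trees and applications, {\em J. Reine Angew. Math.} {\bf 580} (2005), 101--138.

\bibitem{vwa}R. Vergnioux and X. Wang, Maximal amenability of the radial subalgebra in free quantum group factors, arXiv:2401.07785.

\bibitem{web}M. Weber, On the classification of easy quantum groups, {\em Adv. Math.} {\bf 245} (2013), 500--533.

\end{thebibliography}

\end{document}
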